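\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathsf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Local conditioning in superprocesses]{A short proof of local conditioning in Dawson--Watanabe superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a locally finite Dawson--Watanabe superprocess in $\R^d$, $d\ge2$, and condition $\xi_t$ to charge small balls around $n$ distinct points. A theorem of Kallenberg gives the asymptotic probability of this event. It also shows that, in total variation, the $n$ local pieces and the exterior become independent, the former with a universal law and the latter with the Palm distribution. We give a short proof of the whole theorem, starting from the evolution equation and the Poisson cluster representation. Sharp hitting estimates are replaced by two monotonicity properties of a single function, and the continuity of the moment densities and Palm kernels is deduced from the hitting approximation itself. The argument also gives a rate of convergence, locally uniform in the $n$ points.
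\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main result of Kallenberg \cite{K13}. The setting is a Dawson--Watanabe superprocess, or \emph{DW-process}, $\xi$ in $\R^d$ with $d\ge2$. This is the vaguely continuous, measure-valued Markov process satisfying $E_\mu e^{-\xi_tf}=e^{-\mu v_t}$ for bounded measurable $f\ge0$, where $v$ is the bounded nonnegative solution of
\begin{equation}\label{evol}
v_t=f*p_t-\int_0^t v_s^2*p_{t-s}\,ds .
\end{equation}
Here $p_t$ is the Brownian transition density, so that \eqref{evol} is the integrated form of $\dot v=\frac12\Delta v-v^2$. Initial measures may be infinite. We require only that $\mu p_t<\infty$ for all $t>0$, the condition for local finiteness found in \cite{K08}.

The result is Theorem 9.1 of \cite{K13}, which appears below as Theorem \ref{main}. It concerns the event that $\xi_t$ charges each of the $\eps$-balls around $x_1,\dots,x_n$. As $\eps\to0$, the probability of this event factors into the $n$th moment density and a universal function of $\eps$. Given the event, the parts of $\xi_t$ in the balls behave like independent copies of a conditioned stationary cluster. The part away from the $x_j$ is asymptotically independent of them and follows the Palm distribution. We prove all of this in the original generality, and add an error bound.

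The proof in \cite{K13} has three substantial ingredients. It analyses the moment densities through Brownian trees, including their behavior near the diagonals. It builds regular Palm kernels from Palm formulas for cluster processes. And it imports the sharp hitting estimates of Dawson, Iscoe and Perkins \cite{DIP89} and Le Gall \cite{LG94}, together with the one-point approximations of \cite{K08}. None of these is used here. Our only inputs are the textbook properties of DW-processes listed at the start of Section \ref{s2}. Three observations make this possible.

First, the order of magnitude of the hitting probability is never needed. Let $\alpha_t$ be the rate at which the stationary cluster of age $t$ hits the $\eps$-ball. The evolution equation shows that $\alpha_t$ decreases and $t\alpha_t$ increases. Moreover, the decrement of $\alpha_t$ bounds the change in the local law of the cluster, in total variation. In Section \ref{s3} these facts give the approximation at a single ball, and also the scaling limit for $d\ge3$.

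Second, we measure all errors against the unknown quantity $a=\alpha_1$, and cut the process at time $t-h$ with $h$ a small power of $a$. Any fixed power of $1/h$ can then be absorbed, while $e^{-c/h}$ is smaller than every power of $a$. Crude bounds therefore suffice, and the same bounds serve for $d=2$ and $d\ge3$.

Third, the resulting approximation holds for a whole interval of values of $h$, although the law being approximated does not depend on $h$. This forces the approximating kernels to form a Cauchy family. In Section \ref{s4} we identify their limit, and so obtain the continuous moment densities and Palm kernels without further estimates. The theorem follows in Section \ref{s5}.

Several ideas are taken from earlier work. The passage to clusters of small age, and the comparison of a Poisson sum with a single cluster, come from \cite{K08,K13}. Our decoupling, which sorts clusters by the position of their roots, is a form of Corollary 7.9 in \cite{K13}. The approximation of Palm kernels through conditional moment densities goes back to \cite{K99} and is central in \cite{K13}. The balance equation for the total mass of a solution to \eqref{evol}, and the dichotomy it produces between $d\le2$ and $d\ge3$, are classical; see \cite{D77,GV84}. For background on random measures and Palm distributions we refer to \cite{K17}. The other results of \cite{K13}, such as the snake representation of Palm measures and their regularity in time, are not part of the theorem and are not reproved.

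We mostly keep the notation of \cite{K13}. Lebesgue measure is $\lambda$, and $\cM_d$ is the space of locally finite measures on $\R^d$. We write $\nu f=\int f\,d\nu$, and $1_B\nu$ for the restriction of $\nu$ to $B$. The ball $B_x^r$ is open, with center $x$ and radius $r$; for an $n$-tuple $x$ the same symbol means $B_{x_1}^r\times\dots\times B_{x_n}^r$. The set of $n$-tuples of distinct points of $G$ is $G^{(n)}$. Magnification is defined by $(\nu S_x^r)A=\nu(x+rA)$, with $S_r=S_0^r$. The norm $\|\cdot\|$ is the supremum norm for functions and the total variation norm for measures. For measures $Q,Q'$ on $\cM_d$ we put
\[
\|Q-Q'\|_B=\sup\nolimits_f|Qf-Q'f|,
\]
where $f$ ranges over measurable functions with $|f|\le1$, $f(0)=0$ and $f(\nu)=f(1_B\nu)$. Distributions are denoted by $\cL$. Finally, $\lesssim$ means inequality up to a constant factor, which depends only on $d$ unless we say otherwise.

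\section{Cluster and Poisson preliminaries}\label{s2}

We first list the standard facts to be used; see \cite{E00,LG99,P02}. The \emph{canonical cluster} $\eta$ rooted at $x$ is governed by a $\sigma$-finite measure $P_x$ with
\[
E_x(1-e^{-\eta_tf})=v_t(x),\qquad t>0 .
\]
We regard $\cL_x(\eta_t)$ as a measure on $\cM_d\setminus\{0\}$ and put $\cL_\mu(\eta_t)=\int\mu(dx)\,\cL_x(\eta_t)$. Thus $P_\mu$ is a probability measure when it refers to $\xi$, but not when it refers to $\eta$.

\begin{enumerate}
\item[(a)] Under $P_\mu$, the measure $\xi_t$ is the sum of the points of a Poisson process on $\cM_d\setminus\{0\}$ with intensity $\cL_\mu(\eta_t)$.
\item[(b)] We have $\cL_\mu[\xi_{s+r}\,|\,\xi_s]=\cL_{\xi_s}(\xi_r)$. Likewise, $\cL_\mu(\eta_{s+r})=E_\mu\cL_{\eta_s}(\xi_r)$ on $\cM_d\setminus\{0\}$.
\item[(c)] The measure $E_\mu\xi_t=E_\mu\eta_t$ has density $\mu*p_t$.
\item[(d)] We have $P_x\{\eta_t\ne0\}=t^{-1}$ and $E_x\|\eta_t\|^k=k!\,t^{k-1}$ for $k\ge1$, as seen by taking $f$ constant. Hence $E_\nu\|\xi_t\|^2=\|\nu\|^2+2t\|\nu\|$.
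\item[(e)] The laws are covariant under isometries of $\R^d$. Since $\eps^2v(\eps^2t,\eps x)$ is a solution whenever $v$ is, we also have $\cL_x(\eta_t)=\eps^2\cL_{\eps x}(\eps^{-2}\eta_{\eps^2t}S_\eps)$.
\end{enumerate}

The \emph{stationary cluster} $\tilde\eta_t$ is defined by $\cL(\tilde\eta_t)=\cL_\lambda(\eta_t)$, and $\tilde\eta=\tilde\eta_1$. By (c) and (e),
\begin{equation}\label{scale}
E\tilde\eta_t=\lambda,\qquad
\eps^{2-d}\cL(\eps^{-2}\tilde\eta S_\eps)=\cL(\tilde\eta_{1/\eps^2}).
\end{equation}

Our first lemma says that a cluster rarely travels far. It is a weak form of Theorem 3.3(b) in \cite{DIP89}, and we include a proof by the usual comparison method.

\begin{lemma}\label{span}
With $b=1/(8d)$, we have for all $t,r>0$
\[
P_0\{\eta_t(B_0^r)^c>0\}\lesssim t^{-1}e^{-br^2/t}.
\]
\end{lemma}

\begin{proof}
Let $g$ be a smooth function on $\R$, bounded along with its derivatives, with $g>0$ on $(-\infty,0)$ and $g=0$ on $[0,\infty)$. For $f(x)=g(x_1)$, the solution $v$ of \eqref{evol} is classical and depends on $x$ only through $z=x_1$. Given $A,\kappa>0$, put
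\[
w_t(z)=Az^{-2}e^{-y/4},\qquad y=z^2/(t+\kappa),\quad z>0 .
\]
Differentiation gives
\[
\dot w-\tfrac12w''+w^2=z^{-2}w\,\bigl(\tfrac18y^2-\tfrac34y-3+Ae^{-y/4}\bigr).
\]
The polynomial is positive for $y\ge9$, so we can fix an absolute constant $A$ that makes the right side positive everywhere.

We claim that $v\le w$. The difference $v-w$ is negative at $t=0$ and near $z=0$. Also $v\le f*p_t\to0$ as $z\to\infty$, uniformly for bounded $t$. If $v-w$ took a positive value on $[0,T]\times(0,\infty)$, it would therefore attain its maximum there at a point with $t>0$. At that point $\partial_t(v-w)-\frac12(v-w)''\ge0$. But the same expression is at most $w^2-v^2<0$, a contradiction.

Let $\kappa\to0$, replace $g$ by $kg$, and let $k\to\infty$. We find that $P_0\{\eta_tH>0\}\le Az^{-2}e^{-z^2/4t}$ for any open half-space $H$ at distance $z$ from $0$. Using (d) when $z^2<t$, we get $P_0\{\eta_tH>0\}\lesssim t^{-1}e^{-z^2/4t}$ for all $z>0$. The $2d$ half-spaces $\{\pm x_i>r/\sqrt{2d}\}$ cover $(B_0^r)^c$, and the assertion follows.
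\end{proof}

The next lemma contains all we need to know about higher moments.

\begin{lemma}\label{mom}
For any $\mu$, $t>0$, $k\ge1$ and bounded Borel set $U$,
\[
\sup_{t/2\le s\le t}E_\mu(\xi_sU)^k<\infty,\qquad
E_\mu\xi_t^{\otimes k}\ge(E_\mu\xi_t)^{\otimes k}.
\]
\end{lemma}

\begin{proof}
By (a) and the moment formula for Poisson sums,
\[
E_\mu\xi_s^{\otimes k}=\sum_\pi\bigotimes_{J\in\pi}E_\mu\eta_s^{\otimes J},
\]
where $\pi$ ranges over the partitions of $\{1,\dots,k\}$. The partition into singletons gives the second assertion. For the first, let $U\subset B_0^R$ and $j\le k$. By (d) and Lemma \ref{span},
\[
E_x(\eta_sU)^j\le\bigl(E_x\|\eta_s\|^{2j}\,P_x\{\eta_sU>0\}\bigr)^{1/2}
\le C\exp\bigl(-b(|x|-R)_+^2/2t\bigr),
\]
with $C$ independent of $x$ and of $s\in[t/2,t]$. The right side is $\mu$-integrable.
\end{proof}

We also need to compare $\xi_r$ with a single cluster; cf.\ Lemma 8.4 in \cite{K13}.

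\begin{lemma}\label{pois}
If $\sigma=P_\nu\{\eta_rB>0\}<\infty$, then
\[
\|\cL_\nu(\xi_r)-\cL_\nu(\eta_r)\|_B\le3(\sigma-1+e^{-\sigma})\le2\sigma^2 .
\]
\end{lemma}

\begin{proof}
Let $\eta^1,\dots,\eta^N$ be the clusters in (a) that charge $B$, so that $N$ is Poisson with mean $\sigma$. For $f$ as in the definition of $\|\cdot\|_B$, we have $E\sum_if(\eta^i)=E_\nu f(\eta_r)$ and
\[
\Bigl|f(\xi_r)-\sum\nolimits_if(\eta^i)\Bigr|\le(N+1)1\{N\ge2\}\le3(N-1)_+ .
\]
Finally, $E(N-1)_+=\sigma-1+e^{-\sigma}\le\sigma^2/2$.
\end{proof}

\section{Hitting rates and local approximation}\label{s3}

This section deals with a single ball. For $\eps>0$, define
\[
u_t(x)=P_x\{\eta_tB_0^\eps>0\},\qquad
\alpha_t=\lambda u_t=P\{\tilde\eta_tB_0^\eps>0\},
\]
and write $a=a_\eps$ for $\alpha_1$. By (d) and Lemma \ref{span},
\begin{equation}\label{tail}
\|u_t\|\le t^{-1},\qquad
u_t(x)\lesssim t^{-1}e^{-b|x|^2/4t}\quad\text{for }|x|\ge2\eps .
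\end{equation}
Hence $\alpha_t<\infty$, and $\alpha_t>0$ because $E\tilde\eta_t=\lambda$. The basic properties of $\alpha$ hold with constants that do not involve $\eps$.

\begin{lemma}\label{mass}
For any $\eps>0$ and $0<r<t$:
\begin{enumerate}
\item[(i)] $\alpha_r-\alpha_t=\int_r^t\lambda u_s^2\,ds$;
\item[(ii)] $\alpha_t$ is continuous and nonincreasing, and $t\alpha_t$ is nondecreasing;
\item[(iii)] $\|u_t\|\le t^{-d/2}\alpha_{t/2}$;
\item[(iv)] $\|\cL(\tilde\eta_t)-\cL(\tilde\eta_r)\|_{B_0^\eps}\le3(\alpha_r-\alpha_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a) and (b),
\begin{equation}\label{umarkov}
u_t(x)=E_x\bigl(1-\exp(-\eta_{t-r}u_r)\bigr).
\end{equation}
Thus $s\mapsto u_{r+s}$ is the solution of \eqref{evol} with $f=u_r$, which means that
\[
u_t=u_r*p_{t-r}-\int_r^tu_s^2*p_{t-s}\,ds .
\]
Integration over $\R^d$ gives (i). Dropping the last term and taking $r=t/2$ gives (iii). By (i), $\alpha$ is nonincreasing and locally absolutely continuous. By \eqref{tail} we have $-\alpha_s'=\lambda u_s^2\le\alpha_s/s$ a.e., that is, $(s\alpha_s)'\ge0$. This proves (ii).

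For (iv), put $\zeta=\tilde\eta_{t-r}$. Then $\cL(\tilde\eta_t)=E\cL_\zeta(\xi_r)$ by (b), and $\cL(\tilde\eta_r)=E\cL_\zeta(\eta_r)$ since $E\zeta=\lambda$. By Lemma \ref{pois} and \eqref{umarkov}, their distance is at most
\[
3E\bigl(\zeta u_r-(1-e^{-\zeta u_r})\bigr)=3(\alpha_r-\alpha_t).\qedhere
\]
\end{proof}

Applied to the unit ball, the lemma describes the behavior of $a_\eps$ and produces the scaling limit in higher dimensions.

\begin{lemma}\label{limit}
\leavevmode
\begin{enumerate}
\item[(i)] The function $a_\eps$ is continuous, and $\eps^d\lesssim a_\eps\to0$ as $\eps\to0$.
\item[(ii)] For $d\ge3$, there is a finite measure $Q\ne0$ on the set of nonzero measures on $B_0^1$ such that
\[
\|\eps^{2-d}\cL(\eps^{-2}\tilde\eta S_\eps)-Q\|_{B_0^1}\lesssim\eps^{d-2},\qquad\eps\le\tfrac12 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $u_t$ and $\alpha_t$ refer to the unit ball, and $\alpha_\infty=\lim_{t\to\infty}\alpha_t$. By \eqref{scale},
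\[
a_\eps=\eps^{d-2}\alpha_{1/\eps^2}.
\]
Lemma \ref{mass}(ii) now shows that $a_\eps$ is continuous, that $a_\eps\ge\alpha_1\eps^d$ for $\eps\le1$, and that $a_\eps\to0$ when $d\ge3$.

Let $d=2$, and suppose that $\alpha_\infty>0$. By \eqref{tail}, the integral of $u_s$ over $\{|x|>R\sqrt s\}$ is $\lesssim e^{-bR^2/4}$ for $s\ge1$ and $R\ge2$. Fix $R$ so that this integral is at most $\alpha_\infty/2$. Cauchy's inequality on the remaining disk gives
\[
\lambda u_s^2\ge\frac{(\alpha_\infty/2)^2}{\pi R^2s},\qquad s\ge1 .
\]
This is not integrable, contrary to Lemma \ref{mass}(i). So $\alpha_\infty=0$, and (i) is proved.

Now let $d\ge3$. By Lemma \ref{mass}(i)--(iii),
\[
-\alpha_s'\le\|u_s\|\,\alpha_s\le\alpha_1s^{-d/2}\alpha_s\qquad\text{for a.e.\ }s\ge2 .
\]
Since $s^{-d/2}$ is integrable at infinity, $\log\alpha_s$ is bounded below. Thus $\alpha_\infty>0$, and $\alpha_t-\alpha_\infty\lesssim t^{1-d/2}$ for $t\ge2$. By Lemma \ref{mass}(iv), the measures $\cL(\tilde\eta_t)$ are Cauchy for $\|\cdot\|_{B_0^1}$ as $t\to\infty$. Since the finite measures are complete in total variation, there is a limit $Q$. It has mass $\alpha_\infty$ and lies within $3(\alpha_t-\alpha_\infty)$ of $\cL(\tilde\eta_t)$. Take $t=\eps^{-2}$ and use \eqref{scale}.
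\end{proof}

For $d\ge3$, we let $\tilde\xi$ denote a measure on $B_0^1$ with (unnormalized) distribution $Q$, and put $c_d=\|Q\|\in(0,\infty)$. For $d=2$, we put $m_\eps=|\log\eps|\,a_\eps$.

We come to the one-ball approximation. What matters is that it gains a power of $a$ and loses only a power of $h$.

\begin{lemma}\label{one}
Put $\delta=1/(3d+9)$, and let $\eps$ be small enough, depending only on $d$. Then for any finite measure $\nu$ and any $h\in[a^\delta,1]$,
\[
\|\cL_\nu(\xi_h)-\nu p_h\,\cL(\tilde\eta)\|_{B_0^\eps}\lesssim(1+\|\nu\|)^2h^{-d}a^{1+\delta}.
\]
\end{lemma}

\begin{proof}
Define $r$ by $a=r^{d+3}$, so that $a^\delta=r^{1/3}$. By Lemma \ref{limit}(i) we have $\eps\lesssim r\to0$, so we may assume that $2\eps\le r^{1/3}$ and $2r\le r^{1/3}\le h$. For $s\le1$, Lemma \ref{mass}(ii)--(iii) gives $\alpha_s\le a/s$ and $\|u_s\|\le2s^{-d/2-1}a$. Hence
\begin{equation}\label{small}
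\|u_r\|^2\le4r^{-d-2}a^2=4ra,\qquad
\alpha_r-a\le2a^2\int_r^1s^{-d/2-2}\,ds\lesssim ra .
\end{equation}
We make three approximations, all in the norm $\|\cdot\|_{B_0^\eps}$:
\[
\cL_\nu(\xi_h)\approx\int(\nu*p_{h-r})(y)\,\cL_y(\eta_r)\,dy
\approx\nu p_h\,\cL(\tilde\eta_r)\approx\nu p_h\,\cL(\tilde\eta).
\]

By (b) and (c), the first two measures are $E_\nu\cL_{\xi_{h-r}}(\xi_r)$ and $E_\nu\cL_{\xi_{h-r}}(\eta_r)$. By Lemma \ref{pois}, (d) and \eqref{small}, the first error is at most
\[
2E_\nu(\xi_{h-r}u_r)^2\le2\|u_r\|^2E_\nu\|\xi_{h-r}\|^2\lesssim(1+\|\nu\|)^2ra .
\]

For $s\in[h/2,h]$, the first derivatives of $p_s$ in space and time are $\lesssim h^{-d/2-1}\le h^{-d}$. So the second error is at most
\[
\int\bigl|(\nu*p_{h-r})(y)-\nu p_h\bigr|\,u_r(y)\,dy
\lesssim\|\nu\|\,h^{-d}\int(|y|+r)\,u_r(y)\,dy .
\]
In the last integral, the region $|y|\le r^{1/3}$ contributes at most $2r^{1/3}\alpha_r\lesssim r^{1/3}a$. By \eqref{tail}, the rest is $\lesssim r^{-1}\exp(-br^{-1/3}/8)\lesssim r^{d+4}=ra$.

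By Lemma \ref{mass}(iv) and \eqref{small}, the third error is $\lesssim\|\nu\|h^{-d/2}ra$. Adding the three bounds gives the assertion.
\end{proof}

\section{Decoupling and Palm kernels}\label{s4}

We now pass to $n$ balls. Fix $\mu\ne0$, $t>0$, $n\ge1$, an open set $G\subset\R^d$ and a point $x\in G^{(n)}$. From here on, constants and the meaning of ``small'' may depend on these data, and we write $P$ and $E$ for $P_\mu$ and $E_\mu$. Choose $\rho>0$ so that the balls $B_{x_j}^{4\rho}$ are disjoint and contained in $G$. Put $V=B_x^\rho$, and define
\[
A_j=B_{x_j}^{2\rho},\quad U_j=B_{x_j}^{3\rho}\quad(1\le j\le n),\qquad
A_0=G^c,\quad U_0=(U_1\cup\dots\cup U_n)^c .
\]

For $0<h\le t/2$, let $\nu_j=1_{U_j}\xi_{t-h}$. Using (a) and (b), and sorting the clusters by their roots, we can realize $\xi_t$ as
\[
\xi_t=\gamma_0+\gamma_1+\dots+\gamma_n ,
\]
where the $\gamma_j$ are conditionally independent given $\xi_{t-h}$, with conditional laws $\cL_{\nu_j}(\xi_h)$. Let $D$ be the event that $\gamma_iA_j>0$ for some $i\ne j$. Outside $D$ we have $\xi_t=\gamma_j$ on $A_j$ for every $j$.

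\begin{lemma}\label{dec}
There is a constant $c>0$ such that $PD\lesssim e^{-c/h}$ for small $h$.
\end{lemma}

\begin{proof}
For $i\ne j$, the sets $U_i$ and $A_j$ are at distance at least $\rho$, and one of them is bounded. So for some $c'>0$, every $z\in U_i$ is at distance at least $c'(1+|z|)$ from $A_j$. Bound $PD$ by the expected number of clusters that are rooted in some $U_i$ and charge some $A_j$ with $j\ne i$. With $\beta=b(c')^2$ and $h\le2\beta$, Lemma \ref{span} gives
\[
PD\lesssim h^{-1}E\int\xi_{t-h}(dz)\,e^{-\beta(1+|z|^2)/h}
\lesssim h^{-1}e^{-\beta/h}\,E\xi_{t-h}p_1 .
\]
Here $E\xi_{t-h}p_1=\mu p_{t-h+1}\lesssim\mu p_{t+1}<\infty$, and we may take $c=\beta/2$.
\end{proof}

For $y\in V$, the object to be approximated is the finite measure
\[
M_y^\eps=P\Bigl\{\bigl((1_{B_0^1}(\xi_tS_{y_j}^\eps))_{j\le n},\,1_{G^c}\xi_t\bigr)\in\cdot\,,\ \xi_t^{\otimes n}B_y^\eps>0\Bigr\}.
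\]
The approximation is built from
\[
\Gamma_\eps=\cL\bigl[1_{B_0^1}(\tilde\eta S_\eps)\,\big|\,\tilde\eta B_0^\eps>0\bigr],\qquad
\Lambda_y^h=E\bigl[Z_y^h;\,1_{G^c}\xi_t\in\cdot\,\bigr],
\]
where
\[
Z_y^h=\prod_{j=1}^n(\nu_j*p_h)(y_j).
\]
By Lemma \ref{mom}, every moment of $W_h=1+\|\nu_1\|+\dots+\|\nu_n\|$ is bounded for $h\le t/2$. Note also that $Z_y^h\le h^{-nd/2}W_h^n$. Finally, put
\begin{equation}\label{theta}
\theta=\frac{\delta}{nd+1}=\frac1{(3d+9)(nd+1)},\qquad h_\eps=a_\eps^\theta .
\end{equation}

\begin{lemma}\label{key}
For small $\eps$, uniformly in $y\in V$ and $h\in[h_\eps,2h_\eps]$,
\[
\|a_\eps^{-n}M_y^\eps-\Gamma_\eps^{\otimes n}\otimes\Lambda_y^h\|\lesssim h_\eps .
\]
\end{lemma}

\begin{proof}
For $1\le j\le n$, let $K_j$ be the conditional law of $1_{B_0^1}(\gamma_jS_{y_j}^\eps)$ given $\xi_{t-h}$, restricted to the set of nonzero measures. Let $K_0$ be the whole conditional law of $1_{G^c}\gamma_0$. We may assume that $\eps\le\rho$, so that $B_{y_j}^\eps\subset A_j$. By conditional independence,
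\begin{equation}\label{k1}
\|M_y^\eps-E(K_1\otimes\dots\otimes K_n\otimes K_0)\|\le2PD .
\end{equation}

Put $K_j'=a\,(\nu_j*p_h)(y_j)\,\Gamma_\eps$. Since $a^\delta\le h\le1$ for small $\eps$, Lemma \ref{one} applies after a shift by $y_j$. It gives
\[
\|K_j-K_j'\|\lesssim W_h^2h^{-d}a^{1+\delta},\qquad
\|K_j\|+\|K_j'\|\lesssim W_h^2h^{-d}a .
\]
Replacing $K_j$ by $K_j'$ one factor at a time and taking expectations, we obtain
\begin{equation}\label{k2}
\|E(K_1\otimes\dots\otimes K_n\otimes K_0)-a^n\,\Gamma_\eps^{\otimes n}\otimes E(Z_y^hK_0)\|
\lesssim h^{-nd}a^{n+\delta}.
\end{equation}

Since $Z_y^h$ is a function of $\xi_{t-h}$, we have $E(Z_y^hK_0)=E[Z_y^h;\,1_{G^c}\gamma_0\in\cdot\,]$. By Cauchy's inequality,
\begin{equation}\label{k3}
\|E(Z_y^hK_0)-\Lambda_y^h\|\le2E[Z_y^h;D]\lesssim h^{-nd/2}(PD)^{1/2}.
\end{equation}
By \eqref{k1}--\eqref{k3} and Lemma \ref{dec}, the norm in the statement is
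\[
\lesssim a^{-n}e^{-c/h}+h^{-nd}a^\delta+h^{-nd/2}e^{-c/2h}.
\]
The middle term is at most $h_\eps$, since $a^\delta=h_\eps^{nd+1}$. The other two are smaller than any power of $h_\eps$, since $a$ is a fixed power of $h_\eps$.
\end{proof}

The freedom to vary $h$ in the last lemma yields the Palm kernels.

\begin{theorem}\label{palm}
There is a unique family of finite measures $\Lambda_y$ on $\cM_d$, $y\in G^{(n)}$, which is continuous in total variation and satisfies
\begin{equation}\label{camp}
E\bigl[f(1_{G^c}\xi_t)\,\xi_t^{\otimes n}(dy)\bigr]=(\Lambda_yf)\,dy\qquad\text{on }G^{(n)}
\end{equation}
for all bounded measurable $f\ge0$. Furthermore:
\begin{enumerate}
\item[(i)] $\|\Lambda_y^h-\Lambda_y\|\lesssim h$ for small $h$, uniformly in $y\in V$;
\item[(ii)] $\|\Lambda_y\|$ is bounded away from $0$ on $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{limit}(i), every small $h>0$ equals $h_\eps$ for some small $\eps$. Apply Lemma \ref{key} with this $\eps$, once for $h$ and once for $h'\in[h,2h]$. Since $M_y^\eps$ is the same both times and $\Gamma_\eps$ is a probability measure, we get
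\[
\|\Lambda_y^{h'}-\Lambda_y^h\|\lesssim h,\qquad h\le h'\le2h,\quad y\in V .
\]
Summing along $h,h/2,h/4,\dots$ extends this bound to all $h'<h$. So $\Lambda_y^h$ converges as $h\to0$, and the limit $\Lambda_y$ satisfies (i). Each $\Lambda_y^h$ is continuous in $y$ in total variation, because $Z_y^h$ is $L^1$-continuous in $y$ by dominated convergence. The uniform limit $\Lambda_y$ is then continuous on $V$.

To identify the limit, let $g=g_1\otimes\dots\otimes g_n$, where $g_j\ge0$ is continuous with compact support in $B_{x_j}^\rho$. By Fubini's theorem,
\[
\int g(y)\,\Lambda_y^hf\,dy
=E\Bigl[f(1_{G^c}\xi_t)\prod_{j=1}^n\xi_{t-h}\bigl(1_{U_j}(g_j*p_h)\bigr)\Bigr].
\]
As $h\to0$, the functions $1_{U_j}(g_j*p_h)$ tend uniformly to $g_j$, and they vanish outside the bounded set $U_j$. Since $\xi$ is vaguely continuous, the product on the right tends a.s.\ to $\xi_t^{\otimes n}g$. It is bounded by $\|g\|W_h^n$, hence uniformly integrable. In the limit we get
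\[
\int g(y)\,\Lambda_yf\,dy=E\bigl[f(1_{G^c}\xi_t)\,\xi_t^{\otimes n}g\bigr].
\]
Such functions $g$ determine finite measures on $V$, so \eqref{camp} holds on $V$.

For each $f$, the left side of \eqref{camp} has at most one continuous density on any open set. This proves uniqueness. It also shows that the families constructed around different points $x$ agree on overlaps, and so define a single family on $G^{(n)}$.

Finally, take $f=1$. By Lemma \ref{mom} and (c), we have $\|\Lambda_y\|\ge\prod_j(\mu*p_t)(y_j)$ for a.e.\ $y\in V$. Since $\mu\ne0$, the product is bounded away from $0$ on $V$, and (ii) follows by continuity.
\end{proof}

By \eqref{camp}, the function $q_{\mu,t}(y)=\|\Lambda_y\|$ is the continuous density of $E_\mu\xi_t^{\otimes n}$. It does not depend on $G$, and taking $G=\R^d$ defines it on all of $(\R^d)^{(n)}$. The same formula shows that
\begin{equation}\label{palmdef}
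\cL_\mu[1_{G^c}\xi_t\,\|\,\xi_t^{\otimes n}]_y=\Lambda_y/q_{\mu,t}(y),\qquad y\in G^{(n)},
\end{equation}
is a version of the Palm distribution of $1_{G^c}\xi_t$ with respect to $\xi_t^{\otimes n}$. It is the only version that is continuous in total variation.

\section{Multivariate hitting and local conditioning}\label{s5}

We can now state the theorem. The quantities $c_d$, $m_\eps$ and $\tilde\xi$ were defined after Lemma \ref{limit}, and the Palm distributions are those of \eqref{palmdef}. Distances between laws of $(n+1)$-tuples of measures are taken \emph{in total variation on} $(B_0^1)^n\times G^c$. This means that we restrict the first $n$ measures to $B_0^1$ and the last one to $G^c$, and then use the full total variation norm. The relation $\approx$ means that this distance tends to $0$, and $\sim$ means that the ratio tends to $1$.

\begin{theorem}\label{main}
Consider a DW-process $\xi$ in $\R^d$, $d\ge2$, whose initial measure $\mu\ne0$ satisfies $\mu p_s<\infty$ for all $s>0$. Fix $t>0$, $n\ge1$ and an open set $G\subset\R^d$. The following hold as $\eps\to0$.
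\begin{enumerate}
\item[(i)] If $x\in(\R^d)^{(n)}$, then
\[
P_\mu\{\xi_t^{\otimes n}B_x^\eps>0\}\sim q_{\mu,t}(x)
\begin{cases}
c_d^n\,\eps^{n(d-2)},&d\ge3,\\
m_\eps^n\,|\log\eps|^{-n},&d=2.
\end{cases}
\]
\item[(ii)] If $x\in G^{(n)}$, then in total variation on $(B_0^1)^n\times G^c$,
\begin{multline*}
\cL_\mu\bigl[(\xi_tS_{x_j}^\eps)_{j\le n},\,\xi_t\,\big|\,\xi_t^{\otimes n}B_x^\eps>0\bigr]\\
\approx\cL^{\otimes n}[\tilde\eta S_\eps\,|\,\tilde\eta B_0^\eps>0]\otimes\cL_\mu[\xi_t\,\|\,\xi_t^{\otimes n}]_x .
\end{multline*}
\item[(iii)] If $x\in G^{(n)}$ and $d\ge3$, then in the same norm,
\begin{multline*}
\cL_\mu\bigl[(\eps^{-2}\xi_tS_{x_j}^\eps)_{j\le n},\,\xi_t\,\big|\,\xi_t^{\otimes n}B_x^\eps>0\bigr]\\
\to\cL^{\otimes n}[\tilde\xi\,|\,\tilde\xi B_0^1>0]\otimes\cL_\mu[\xi_t\,\|\,\xi_t^{\otimes n}]_x .
\end{multline*}
\end{enumerate}
The relative error in {\rm(i)} and the distances in {\rm(ii)} and {\rm(iii)} are $O(a_\eps^\theta)$, locally uniformly in $x$, with $\theta$ as in \eqref{theta}.
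\end{theorem}

The objects in this statement are the same as in \cite{K13}. The definitions of $q_{\mu,t}$, $\tilde\eta$ and $m_\eps$ are identical. The Palm kernels chosen there have restrictions to $G^c$ that are continuous in total variation on $G^{(n)}$, so by uniqueness these restrictions equal \eqref{palmdef}. For $n=1$ we have $q_{\mu,t}=\mu*p_t$, and when $d\ge3$, parts (i) and (iii) give
\[
\eps^{2-d}P_\mu\{\xi_tB_0^\eps>0\}\to c_d\,\mu p_t,\qquad
\|\eps^{2-d}\cL_\mu(\eps^{-2}\xi_tS_\eps)-\mu p_t\,\cL(\tilde\xi)\|_{B_0^1}\to0 .
\]
These are the relations that characterize $c_d$, and the law of $\tilde\xi$ on the unit ball, in \cite{K13}.

For $d\ge3$ the error bound is $O(\eps^{(d-2)\theta})$. For $d=2$ it is $O(|\log\eps|^{-\theta})$, since $m_\eps$ is known to be bounded \cite{K08,LG94}, a fact that the proof does not use. We have not tried to optimize $\theta$.

\begin{proof}[Proof of Theorem \ref{main}]
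Use the notation of Section \ref{s4}, and let $\Pi_y$ be the Palm distribution in \eqref{palmdef}. Lemma \ref{key} with $h=h_\eps$ and Theorem \ref{palm}(i)--(ii) give, uniformly for $y\in V$,
\begin{equation}\label{final}
\Bigl\|\frac{M_y^\eps}{q_{\mu,t}(y)\,a_\eps^n}-\Gamma_\eps^{\otimes n}\otimes\Pi_y\Bigr\|\lesssim a_\eps^\theta .
\end{equation}
Since $V$ is a neighborhood of an arbitrary point of $G^{(n)}$, all the bounds below are locally uniform.

(i) Take $G=\R^d$ and compare total masses in \eqref{final} to get
\[
P_\mu\{\xi_t^{\otimes n}B_y^\eps>0\}=q_{\mu,t}(y)\,a_\eps^n\bigl(1+O(a_\eps^\theta)\bigr).
\]
For $d=2$ we have $a_\eps=m_\eps/|\log\eps|$ by definition. For $d\ge3$, Lemma \ref{limit}(ii) gives $a_\eps=c_d\,\eps^{d-2}(1+O(a_\eps))$.

(ii) The first measure in \eqref{final} has mass $1+O(a_\eps^\theta)$, so normalizing it changes it by $O(a_\eps^\theta)$. The normalized measure is $M_y^\eps/\|M_y^\eps\|$, which is the conditional law in (ii).

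(iii) Multiply the first $n$ measures in (ii) by $\eps^{-2}$, which leaves the distance unchanged. By Lemma \ref{limit}(ii), the image of $\Gamma_\eps$ under this map lies within $O(\eps^{d-2})=O(a_\eps)$ of $Q/c_d=\cL[\tilde\xi\,|\,\tilde\xi B_0^1>0]$. The $n$-fold products then also differ by $O(a_\eps)$, and (iii) follows.
\end{proof}

\end{document}
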